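\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\LARGE{\bf The exact $\Lambda$CDM Hubble law from conformal geometry without dark energy, and its limits}}

\vskip10mm

{\bf Abstract}

\vskip2.5mm

\parbox[t]{110mm}{{\small
A term that vanishes on the observer's past light cone can be added to the conformal factor of a Friedmann metric. It changes the matter content but not the Hubble law. For every $1/4\le\Omega_m<2/3$ we obtain in this way an explicit analytic solution of the Einstein--Euler equations with $\Lambda=0$ whose luminosity distance equals that of flat $\Lambda$CDM at all red shifts. Throughout the observer's causal past the fluid has $0\le p<\rho$ and a real, subluminal speed of sound, and every comoving observer sees isotropic background radiation. A second solution obeys the strong and dominant energy conditions and also reproduces radial rulers and number counts. No perfect fluid of this class combines the latter agreement with $p\ge0$. The red shift drift removes the degeneracy: for an arbitrary conformal factor it determines the transverse pressure exactly. In any smooth irrotational model with an isotropic Hubble constant, the strong energy condition limits the mean slope of the drift to half its Friedmann value, and one of our solutions attains this limit.}}

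\end{center}

\vskip5mm

\section*{Introduction}

The Hubble diagram of supernovae \cite{riess,perl} is well described by the flat $\Lambda$CDM law
\begin{equation}\label{lcdm}
d_L=\frac{c(1+z)}{H_0}\int_0^z\frac{dz'}{\sqrt{\Omega_m(1+z')^3+1-\Omega_m}},\qquad \Omega_m\approx0.3 .
\end{equation}
In a Friedmann universe this law requires dark energy, that is, a violation of the strong energy condition.

Tomilchik \cite{T08} proposed that the effect is due to conformal geometry instead. From a special conformal transformation he obtained a location distance $R\propto1-(1+z)^{-1/2}$, and he left its relation to the photometric distance open. A later paper \cite{T11} estimates $d_L$ by a truncated series and notes that $R(z)$ is the light travel distance for a scale factor $\propto t^2$. That scale factor has constant deceleration parameter $-1/2$, so it does not give (\ref{lcdm}). Visser \cite{visser} raised the same possibility for general conformal deformations of Friedmann metrics, leaving the field equations aside.

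Exact solutions have achieved the following. Spherical dust models can copy (\ref{lcdm}) at all $z$ \cite{YKN}, but they are then not smooth at the observer \cite{VFW}. Indeed, a smooth irrotational geodesic flow obeying the strong energy condition cannot show an isotropic negative deceleration parameter \cite{HS}. Pressure gradients evade this theorem \cite{PS,LB}, and particular Stephani metrics have been fitted approximately to the data \cite{DH,BC,ong}. Barrett and Clarkson \cite{BC} suggested that the best fits in their family again violate the strong energy condition. Recent proposals use viscous or anisotropic matter \cite{gomes,cadoni}. We know of no smooth solution with $\Lambda=0$ and non-negative pressure that was shown to give (\ref{lcdm}) exactly.

We construct such a solution in closed form (Theorem~\ref{main}) and then determine which observations it cannot imitate. Our perfect fluid metrics belong to the class found by Clarkson and Barrett \cite{CB}, whose thermodynamics is studied in \cite{bona,MFS}. The new results are the solution of the inverse problem in this class, the proofs of the energy and causality conditions back to the big bang, and the sharp limits on the drift.

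The material is arranged as follows.
\begin{itemize}
\item[I.] The conformal factor and the photometric distance.
\item[II.] Conformal deformations that preserve the Hubble law.
\item[III.] The $\Lambda$CDM light cone under the energy conditions.
\item[IV.] Accelerating Universe effect in a causal fluid of non-negative pressure.
\item[V.] The dependence of the red shift drift on the pressure.
\item[VI.] A universal bound on the drift. Pioneer Anomaly.
\end{itemize}

We use the signature $(-+++)$ and units $c=H_0=8\pi G/3=1$. Einstein's equations read $G_{ab}=3T_{ab}$, with no cosmological term, and densities are measured in units of the critical density.

\section*{I. The conformal factor and the photometric distance}

A special conformal transformation multiplies the Minkowski metric by $\sigma^{-2}$, where $\sigma=1+2(ax)+a^2x^2$. The last term vanishes on the light cone of the origin, and so it does not enter the Hubble law of \cite{T08}. A term of this kind will remove the dark energy.

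We allow an arbitrary smooth factor $\sigma>0$ and consider
\begin{equation}\label{metric}
g=\sigma^{-2}\bar g,\qquad \bar g=-d\eta^2+h,\qquad h=d\chi^2+S(\chi)^2d\Omega^2,\qquad u=\sigma\,\partial_\eta .
\end{equation}
Here $h$ has constant curvature $-\kappa$, so $g$ is conformally flat. We put
$$S(\chi)=\frac{\sinh\sqrt\kappa\,\chi}{\sqrt\kappa},\qquad C(\chi)=\cosh\sqrt\kappa\,\chi,\qquad U(\chi)=\int_0^\chi S,$$
with $S=\chi$, $C=1$, $U=\chi^2/2$ for $\kappa=0$. For $\kappa<0$ we stay in the range $C>0$. The sources and the observer move along $u$. The observation event $O$ is $\eta=\chi=0$, and $\sigma(O)=1$. Its causal past is $J=\{\chi\le-\eta\}$, bounded by the cone $\eta=-\chi$.

Null geodesics are conformally invariant and $\partial_\eta$ is a Killing field of $\bar g$. Hence the frequency measured by $u$ along a ray is a constant multiple of $\sigma$. The area distance can be read off from (\ref{metric}), and the reciprocity theorem gives $d_L=(1+z)^2d_A$. Thus, as in \cite{BC},
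\begin{equation}\label{optics}
1+z=\sigma,\qquad d_A=S(\chi)/\sigma,\qquad d_L=(1+z)\,S(\chi),
\end{equation}
where $\sigma$ is taken at the source.

For the same reason, a Planck distribution of temperature $T_0\sigma$ solves the Liouville equation. This test radiation is isotropic for \emph{every} comoving observer, so comoving matter produces no kinetic Sunyaev--Zel'dovich signal. Conversely, every expanding irrotational perfect fluid whose observers all see isotropic radiation is locally of the form (\ref{metric}) \cite{CB}.

The matter content follows from the standard conformal transformation of the Einstein tensor,
\begin{equation}\label{einstein}
3T_{ab}=\bar G_{ab}+\frac2\sigma\left(\nabla_a\nabla_b\sigma-\bar g_{ab}\Box\sigma\right)+\frac3{\sigma^2}(\nabla\sigma)^2\bar g_{ab}.
\end{equation}
The derivatives are those of $\bar g$, and $\bar G_{\eta\eta}=-3\kappa$, $\bar G_{\eta i}=0$, $\bar G_{ij}=\kappa h_{ij}$.

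\section*{II. Conformal deformations that preserve the Hubble law}

We first find all perfect fluids of the form (\ref{metric}) with a prescribed isotropic Hubble law. Write the law as
$$d_L=yD(y),\qquad y=1+z,\qquad D(y)=\int_1^y\frac{dt}{E(t)},$$
with $E$ smooth and positive and $E(1)=1$. A prime denotes $d/dy$. Define $y(\eta)$ by $S(-\eta)=D(y)$. From now on $C$ without an argument means $C(\eta)$, so that
$$C=\sqrt{1+\kappa D^2},\qquad y_\eta=-EC .$$
We also put
$$\varepsilon=ED-y+1,\qquad F=y_{\eta\eta}-\kappa y=C^2EE'+\kappa(\varepsilon-1).$$

\begin{theorem}\label{class}
The metric (\ref{metric}) has the given Hubble law in every direction at $O$, and is a perfect fluid with velocity $u$ in $J$, if and only if
\begin{equation}\label{sigma}
\sigma=y(\eta)+b\,[\,U(\eta)-U(\chi)\,]
\end{equation}
for a constant $b$. The density and the pressure are then given by
\begin{equation}\label{rhop}
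\rho=E^2C^2-\kappa y^2+2bC(\varepsilon-1),\qquad \rho+p=\tfrac23\,\sigma F .
\end{equation}
\end{theorem}

\emph{Proof.} By (\ref{optics}) the Hubble law holds exactly when $\sigma=y(\eta)$ on the cone. By (\ref{einstein}) the perfect fluid conditions are
$$\partial_\eta\nabla_i\sigma=0,\qquad \nabla_i\nabla_j\sigma\propto h_{ij}.$$
The first gives $\sigma=f(\eta)+\psi(x)$, and we may take $\psi=0$ at $\chi=0$. The second reads $\nabla_i\nabla_j\psi=\alpha h_{ij}$. Its divergence and the Ricci identity give $\nabla\alpha=3\nabla\alpha-2\kappa\nabla\psi$. Hence $\alpha=\kappa\psi-b$ with $b$ constant.

Integrating along the radial geodesic in the direction $e$, we find $\psi=-bU(\chi)+(v\cdot e)S(\chi)$ for a fixed vector $v$. The condition on the cone forces $v=0$ and $f=y+bU(\eta)$. This proves (\ref{sigma}). The converse follows from $\nabla_i\nabla_jU(\chi)=C(\chi)h_{ij}$.

With $\Delta$ the Laplacian of $h$, equation (\ref{einstein}) now gives
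$$\rho=\sigma_\eta^2-\left[\kappa\sigma^2+\sigma_\chi^2-\tfrac23\sigma\Delta\sigma\right],\qquad
\rho+p=\tfrac23\sigma\left[\sigma_{\eta\eta}-\kappa\sigma+\tfrac13\Delta\sigma\right].$$
Here $\sigma_\eta=-(EC+bD)$, $\sigma_\chi=-bS(\chi)$ and $\Delta\sigma=-3bC(\chi)$. The first bracket has zero $\chi$-derivative, so it equals its value on the cone, $\kappa y^2+b^2D^2+2byC$. In the second bracket the terms in $b$ cancel, because $C(\chi)=1+\kappa U(\chi)$, and $F$ remains. This gives (\ref{rhop}). \hfill$\square$

\medskip
For $b=0$ we have the Friedmann model of curvature $-\kappa$ with the given law. For $\kappa=0$ the added term is $\frac b2(\eta^2-\chi^2)$, a multiple of the squared interval from $O$. At $O$ it lowers $\rho$ by $2b$ and raises $p$ by $2b$, just as the removal of a cosmological constant would.

Each source is uniformly accelerated. Its proper acceleration is radial and equal to
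\begin{equation}\label{acc}
w=-\sigma_\chi=b\,S(\chi),
\end{equation}
and it is supplied by the pressure gradient. At the Hubble distance $w$ is of order $b\,cH_0$, while the observer falls freely.

We shall need the speed of sound. Put $N=1+bD/(EC)$, which is $\partial\sigma/\partial y$ at fixed $\chi$. Since $C'=\kappa D/(EC)$ and $\varepsilon'=E'D$, differentiation of (\ref{rhop}) gives
\begin{equation}\label{sound}
\rho'=2NF,\qquad c_s^2=\frac{u(p)}{u(\rho)}=\frac{\sigma F'}{3NF}-\frac23 .
\end{equation}

If $N$ and $F$ are positive, then $y$ is a function of $\rho$. The conserved particle density is $n=\sigma^3$, and the fluid obeys the single equation of state
\begin{equation}\label{eos}
p=-\rho+\tfrac23\,n^{1/3}F(y(\rho)).
\end{equation}
The function $s=f-n^{1/3}=bU(\chi)$ is constant along the flow. Using $df=N\,dy$ we find
$$d(\rho/n)+p\,d(1/n)=(2F/n)\,ds .$$
So $s$ serves as the specific entropy, the temperature $2F/n$ is positive, and $c_s$ is the adiabatic speed of sound of (\ref{eos}).

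Finally, for $\kappa\ge0$ and $b\ge0$ we have $U(\eta)=D^2/(1+C)\le D^2/2$, and therefore
\begin{equation}\label{range}
y\le\sigma\le y+\tfrac12bD^2\qquad\text{in }J .
\end{equation}

\section*{III. The $\Lambda$CDM light cone under the energy conditions}

We now take the law (\ref{lcdm}):
$$E^2=my^3+\ell,\qquad m=\Omega_m,\qquad \ell=1-m,\qquad \tfrac14\le m<\tfrac23 .$$
The upper limit on $m$ says that the deceleration parameter $q_0=\frac32m-1$ is negative. The number $\ell$ is only a parameter of the curve. Since $D(\infty)$ is finite, $y\to\infty$ at a finite value of $\eta$, which is the big bang. For $\kappa,b\ge0$ the metric is analytic in a neighbourhood of $J$, including the observer's world line.

Put $r=D/E$. The inequalities below rest on one estimate.

\begin{lemma}\label{lem}
For $y\ge1$ we have $r\le\frac12$, $\;D^2\le z$ and $0\le\varepsilon\le\frac m4(y^3-1)$.
\end{lemma}

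\emph{Proof.} We have $(D^2)'=2r$ and $\varepsilon'=\frac32my^2r$, and both $D$ and $\varepsilon$ vanish at $y=1$. So it suffices to bound $r$. As $E$ increases with $m$, we may take $m=\frac14$.

Then $(E-2D)'=(\frac38y^2-2)/E$, so $E-2D$ is smallest at $y_1=4/\sqrt3$. H\"older's inequality applied to $E^{-1}=(t^2E^{-3})^{1/3}(t^{-1})^{2/3}$ gives
$$D^3\le\tfrac83\,(1-E^{-1})\,(\ln y)^2 .$$
At $y_1$ we have $E^2=\frac34+\frac{16}{3\sqrt3}$, so $1.95<E<1.96$. Also $\ln y_1<0.84$. Hence $D^3<0.9216<0.975^3<(E/2)^3$. \hfill$\square$

\begin{theorem}\label{flat}
Let $\kappa=0$ and $-q_0/2\le b\le\ell/2$. At every point of the past light cone of $O$, the metric and the velocity $u$ coincide with those of flat $\Lambda$CDM. Throughout $J$,
$$\rho>0,\qquad -\tfrac13\rho\le p\le\tfrac3{16}\rho ,$$
so the weak, strong and dominant energy conditions hold. For $b<-q_0/2$ the strong energy condition fails at $O$.
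\end{theorem}

\emph{Proof.} The first statement holds because $\sigma=y$ on the cone. By (\ref{rhop}),
$$\rho=my^3+(\ell-2b)+2b\varepsilon\ge my^3,\qquad \rho+p=m\sigma y^2 .$$
We have $0<b\le\frac38$. Using $\sigma\ge y$ and Lemma~\ref{lem}, we get
$$\rho+3p\ge3my^3-2\rho\ge(2q_0+4b)+m(1-b)(y^3-1)\ge0 .$$
At $O$ we have $\rho+3p=2q_0+4b$ for any $b$, which gives the last statement. Finally, (\ref{range}) and $D^2\le y$ give $\sigma\le\frac{19}{16}y$. Hence $\rho+p\le\frac{19}{16}\rho$. \hfill$\square$

\medskip
These solutions share with $\Lambda$CDM the distances $d_L(z)$ and $d_A(z)$, the time dilation, the radiation temperature $T(z)$ and the comoving distance $\chi(z)$. They therefore also share the angular and radial size of any comoving ruler, and the counts of any conserved comoving population. For $b=\ell/2$ the observer finds $\rho=\Omega_m$ and $p=0$ at $O$: the dust of $\Lambda$CDM without its vacuum energy.

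\section*{IV. Accelerating Universe effect in a causal fluid of non-negative pressure}

The pressure in Theorem~\ref{flat} is negative in part of $J$. This cannot be avoided while $\kappa=0$. To see it, we look at the maximum of $d_A=D/y$, which Hellaby \cite{hellaby} used in a similar way for dust models. The maximum lies at the unique $y_*$ with $ED=y$, that is, $\varepsilon=1$. There $b$ drops out of (\ref{rhop}), and on the cone
\begin{equation}\label{turn}
p=-\ell C^2+\kappa y_*^2=\kappa\,m\,y_*^3D(y_*)^2-\ell .
\end{equation}
Thus $p\ge0$ requires $\kappa\ge\ell/[my_*^3D(y_*)^2]>0$.

A small comoving sphere has red shift extent and angular extent in the ratio $ECD$. This equals the $\Lambda$CDM value $ED$ only for $\kappa=0$; it is the curvature test of \cite{CBL}. So \emph{no perfect fluid of the form (\ref{metric}) with $p\ge0$ reproduces both the Hubble law and the radial rulers of flat $\Lambda$CDM}.

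The Hubble law itself can be reproduced, and this is our main result.

\begin{theorem}\label{main}
Let $\frac14\le m<\frac23$, and in (\ref{sigma}) take
$$\kappa=m\ell,\qquad b=\frac{\ell(3-m)}6 .$$
Then (\ref{metric}) is an analytic solution of the Einstein--Euler equations with $\Lambda=0$ and equation of state (\ref{eos}). Its luminosity distance at $O$ is (\ref{lcdm}) for all $z\ge0$. Throughout $J$,
$$0\le p<\rho,\qquad 0<c_s^2<1 ,$$
and $p=0$ only at $O$.
\end{theorem}

\emph{Proof.} By Theorem~\ref{class} only the inequalities remain. We use $\ell\le\frac34$, $\kappa\le\frac14$ and $0<b\le\frac{11}{32}$. From the definition of $F$,
\begin{equation}\label{FF}
\frac Fm=\tfrac32y^2C^2+\ell(\varepsilon-1),\qquad \frac{F'}m=3yC^2+\tfrac92\kappa y^2r .
\end{equation}
Both are positive, and $N=1+br/C\ge1$. So $\rho'>0$ and (\ref{eos}) applies. At $O$,
$$\rho=m-\tfrac23\kappa>0,\qquad p=0 .$$

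\emph{Step 1: the pressure is positive.} On the cone the pressure is $p_c(y)=\frac23yF-\rho$. By (\ref{sound}),
$$p_c'=\tfrac23Q,\qquad Q=yF'-2F-3brF/C .$$
Substituting (\ref{FF}) and $\varepsilon-1=r(my^3+\ell)-y$, we obtain
$$yF'-2F=\kappa\left[2y+r\left(\tfrac52my^3-2\ell\right)\right].$$
Therefore
$$\frac Q\kappa=2y+r\left\{\tfrac52my^3-2\ell-\frac{3-m}2\left[\tfrac32y^2C+\frac{\ell(\varepsilon-1)}C\right]\right\}.$$
At $y=1$ this equals $2$. For $y>1$, Lemma~\ref{lem} gives
$$2y\ge4yr,\qquad C\le1+\tfrac12\kappa D^2\le1+\tfrac38m(y-1),\qquad \frac{\ell(\varepsilon-1)}C\le\tfrac3{16}my^3 .$$
The square bracket in $Q/\kappa$ is positive and $(3-m)/2\le\frac{11}8$. Hence
\begin{align*}
\frac Q{\kappa r}&\ge4y-\tfrac32-\tfrac{33}{16}y^2+m\left(\tfrac{47}{32}y^3+\tfrac{99}{128}y^2\right)\\
&\ge\frac y{128}\left(47y^2-240y+320\right)>0 .
\end{align*}
The second line uses $m\ge\frac14$ and $4y-\frac32\ge\frac52y$. The quadratic is positive because $240^2<4\cdot47\cdot320$.

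Thus $p_c$ increases strictly from $p_c(1)=0$. Inside the cone $p=p_c+\frac23(\sigma-y)F\ge p_c$.

\emph{Step 2: the speed of sound is real.} By (\ref{sound}) and $\sigma\ge y$,
$$3NF\,c_s^2\ge yF'-2NF=Q+brF/C>0 .$$

\emph{Step 3: the speed of sound is below that of light.} As $N\ge1$, it suffices to show $\sigma F'<5F$. Put $\theta=\kappa yr/C^2$. By (\ref{range}), (\ref{FF}) and Lemma~\ref{lem},
$$\frac{\sigma F'}{my^2C^2}\le\left(1+\frac{11z}{64y}\right)\left(3+\tfrac92\theta\right),\qquad
\frac{5F}{my^2C^2}\ge\frac{15}2-\frac{15}{4y^2}.$$

For $z\le\frac14$ we use $r\le z$, which gives $\theta\le\frac5{64}$. The first bound is then at most $(1+\frac{11}{320})(3+\frac{45}{128})<3.5$, and the second is at least $3.75$.

For $z\ge\frac14$ we use $C^2\ge2\sqrt\kappa D$, which gives $\theta\le\sqrt\kappa\,y/(2E)$. The inequality of arithmetic and geometric means, with $4m\ell^2\le\frac{16}{27}<1$, gives
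$$E^2=\ell+\tfrac12my^3+\tfrac12my^3\ge3\left(\tfrac14\ell m^2\right)^{1/3}y^2\ge3\kappa y^2 .$$
So $\theta\le1/(2\sqrt3)$. The first bound is then at most $\frac{75}{64}(3+\frac{3\sqrt3}4)<5.05$, and the second is at least $5.1$.

\emph{Step 4: the pressure is below the density.} Along $\chi=0$ we have $(\rho-p)'=(1-c_s^2)\rho'>0$, and $\rho-p>0$ at $O$. At fixed $\eta$ the density is constant and the pressure is greatest at $\chi=0$. Hence $p<\rho$ throughout $J$. \hfill$\square$

\medskip
For $\Omega_m=0.3$ the parameters are $\kappa=0.21$ and $b=0.315$, and $\rho(O)=0.16$. As $y\to\infty$, both $D$ and $\sigma-y$ stay bounded, so $p/\rho\to0$ uniformly and the early universe is dust-like.

The observer sees the whole $\Lambda$CDM curve, including its apparent passage from deceleration to acceleration. Yet the matter satisfies $\rho+3p>0$ at every event that can influence the observation.

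\section*{V. The dependence of the red shift drift on the pressure}

The Hubble law fixes $\sigma$ on the cone. The drift $\dot z$, taken in the observer's proper time, fixes its transverse derivative. We show that together they measure the pressure, without any assumption of symmetry or of a perfect fluid.

Let $\sigma$ be any smooth factor with the Hubble law of Section~II. Fix a ray arriving at $O$, and let $p_\perp$ be the pressure in a direction orthogonal to $u$ and to the ray. Let $p_F$ be the pressure of the Friedmann model $\sigma=y(\eta)$ with the same $\kappa$.

\begin{theorem}\label{drift}
Along each ray,
\begin{equation}\label{driftf}
\dot z=y-EC-\frac{3y}{4\sqrt{d_A}}\int_1^y(p_\perp-p_F)\,\frac{\sqrt{d_A}}{t^2EC}\,dt ,
\end{equation}
where the integrand is evaluated at red shift $t-1$.
\end{theorem}

\emph{Proof.} The difference $\sigma-y$ vanishes on the cone, so its gradient vanishes at $O$ and $\sigma_\eta(O)=-1$. For reception at time $\eta_o$ we have $1+z=\sigma(\eta_o-\chi,x)/\sigma(\eta_o,0)$. Differentiating at $\eta_o=0$ gives $\dot z=y+\sigma_\eta$.

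Near the cone and away from $O$, write $\sigma=y+\varphi V$ with $V=U(\eta)-U(\chi)$ and $\varphi$ smooth. On the cone,
\begin{equation}\label{dphi}
\dot z=y-EC-\varphi D .
\end{equation}
Since $\sigma$ is smooth at $O$, we have $\dot z=O(\chi)$. So $\varphi$ stays bounded along the ray as $\chi\to0$.

Let $d/d\chi=\partial_\chi-\partial_\eta$ be the derivative along the ray. On the cone $V=0$, the gradient of $V$ is the null vector $-S\,d/d\chi$, and $\nabla_a\nabla_bV=-C\bar g_{ab}$. Hence, for a transverse $\bar g$-unit vector,
$$\nabla_\perp\nabla_\perp(\varphi V)=-C\varphi,\qquad \Box(\varphi V)=-4C\varphi-2S\frac{d\varphi}{d\chi},$$
$$(\nabla\sigma)^2=(\nabla y)^2-2\varphi S\frac{dy}{d\chi}.$$
Substitution into (\ref{einstein}), with $d_A=S/y$, gives
\begin{equation}\label{ode}
3(p_\perp-p_F)=4yS\frac{d\varphi}{d\chi}+6\varphi\left(yC-S\frac{dy}{d\chi}\right)
=\frac{4yS}{d_A^{3/2}}\,\frac d{d\chi}\left(d_A^{3/2}\varphi\right).
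\end{equation}
We integrate from $O$, use $d\chi=dy/(EC)$, and insert the result in (\ref{dphi}). \hfill$\square$

\medskip
Suppose that the model has both the Hubble law and the radial rulers of flat $\Lambda$CDM. Then $\kappa=0$ and $p_F=-\ell$. If $p_\perp\ge0$ along the ray, we obtain at every red shift
\begin{equation}\label{bound}
\dot z\le\dot z_{\Lambda{\rm CDM}}-\frac{3\ell y}{4\sqrt{d_A}}\int_1^y\frac{\sqrt{d_A}}{t^2E}\,dt .
\end{equation}

This bound cannot be improved under that hypothesis. Indeed, put $p_\perp=0$ in (\ref{ode}). The bounded solution $\varphi$ is analytic at $\chi=0$, since $d_A/\chi$ is analytic and positive. Regarded as a function of $\eta=-\chi$, it defines a smooth factor $y+\varphi V$ near the cone that gives equality.

Conversely, if the drift also agrees with $\Lambda$CDM on an interval of $z$, then $\varphi=0$ there and (\ref{ode}) gives $p_\perp=-\ell$. No conformal factor can then remove the negative pressure.

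\section*{VI. A universal bound on the drift. Pioneer Anomaly}

For the solutions (\ref{sigma}) we have $\varphi=b$, so
\begin{equation}\label{slope}
\dot z=y-EC-bD=-(q_0+b)\,z+O(z^2).
\end{equation}
For $\Omega_m=0.3$, the slope in Theorem~\ref{main} is $0.235$, against $0.55$ for $\Lambda$CDM.

Heinesen \cite{hein} argued that a positive drift signals a violation of the strong energy condition, unless the sources have a special acceleration profile. Our solutions realize this exception. We now find its exact extent, without assuming conformal flatness.

Take any smooth space-time and any smooth flow $u$, with vorticity $\omega_{ab}$. Assume that the Hubble constant $H_0>0$ at $O$ does not depend on direction. Define $q(e)$ by $H_0d_L=z+\frac12(1-q)z^2+\dots$, and let $q_0=\langle q\rangle$ be its average over the sky.

\begin{theorem}\label{half}
At $O$,
\begin{equation}\label{ident}
H_0\lim_{z\to0}\left\langle\frac{\dot z}z\right\rangle=-\tfrac12q_0H_0^2-\tfrac16\left(R_{ab}u^au^b-\omega_{ab}\omega^{ab}\right).
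\end{equation}
For an irrotational flow, the strong energy condition therefore gives
$$\lim_{z\to0}\langle\dot z/z\rangle\le-\tfrac12q_0H_0 ,$$
whatever forces act on the sources. This is half the Friedmann value $-q_0H_0$. For the law (\ref{lcdm}) with $\frac14\le\Omega_m<\frac23$, equality is attained by a solution that obeys the weak, strong and dominant energy conditions throughout $J$.
\end{theorem}

The identity (\ref{ident}) is of the Kristian--Sachs type \cite{KS}, and its ingredients appear in \cite{hein,HK}. The attainment of the bound rests on Theorem~\ref{flat}. We give a direct proof of both.

\emph{Proof.} Here $\nabla$ is the connection of $g$, and a dot denotes $u\cdot\nabla$. Let $3H$, $\Sigma_{ab}$ and $w^a$ be the expansion, shear and acceleration of $u$. Let $k$ be the past-directed tangent of a ray, with affine parameter $\lambda$ and $k=-u+e$ at $O$.

Then $1+z=k\cdot u$, and at $O$ we have $dz/d\lambda=H+\Sigma(e,e)-w\cdot e$. Isotropy gives $\Sigma=0$, $w=0$ and $H=H_0$ there. Since $d_A=\lambda+O(\lambda^3)$, the definition of $q$ gives
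$$(3+q)H_0^2=\frac{d^2z}{d\lambda^2}=k^ak^bk^c\nabla_a\nabla_bu_c .$$
We average with
$$\langle k^ak^bk^c\rangle=-2u^au^bu^c-\tfrac13\left(u^ag^{bc}+u^bg^{ac}+u^cg^{ab}\right).$$
The term with three factors $u$ contracts to a multiple of $w^2=0$. The three terms in parentheses contract to
$$3\dot H,\qquad 3\dot H+R_{ab}u^au^b,\qquad -3H_0^2-\omega_{ab}\omega^{ab}.$$
The second uses the Ricci identity, and the third uses $u^c\nabla_a\nabla_bu_c=-\nabla_au^c\nabla_bu_c$. Thus
\begin{equation}\label{q0}
q_0H_0^2=-2(\dot H+H_0^2)-\tfrac13\left(R_{ab}u^au^b-\omega_{ab}\omega^{ab}\right).
\end{equation}

Now let $Le$ be the connecting vector to a nearby source. At each time of observation,
$$z=L\,[H+\Sigma(e,e)-w\cdot e]+O(L^2),$$
with a remainder smooth in time. At $O$ we have $\dot L=H_0L$, so
$$\dot z=L\,[\dot H+H_0^2+\dot\Sigma(e,e)-\dot w\cdot e]+O(L^2).$$
The last two terms in the bracket average to zero. Hence $H_0\lim\langle\dot z/z\rangle=\dot H+H_0^2$, and (\ref{q0}) gives (\ref{ident}).

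By (\ref{slope}), the solution of Theorem~\ref{flat} with $b=-q_0/2$ gives equality. \hfill$\square$

\medskip
It remains to consider the location experiment of \cite{T08}, where a fractional drift $\dot\nu/\nu=H_0$ was predicted at any distance. Let a signal leave $\chi=0$, be reflected by a comoving body at $\chi$, and return at time $\eta$. The factor $\sigma$ at the reflector cancels, and
$$\frac{\nu_{\rm received}}{\nu_{\rm sent}}=\frac{\sigma(\eta,0)}{\sigma(\eta-2\chi,0)} .$$
For every smooth $\sigma$, the drift of this ratio vanishes with $\chi$. For (\ref{sigma}) it is $2(q_0+b)H_0^2R/c$ to first order in the distance $R$. At $100$~AU this is about twelve orders of magnitude below $H_0$.

So the conformal factor produces no distance-independent drift. This agrees with the known smallness of local effects of the expansion \cite{CG}, and with the explanation of the Pioneer Anomaly by thermal recoil \cite{tur}.

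\section*{Conclusions}

The role that conformal geometry can play in the Hubble law is as follows.
\begin{itemize}
\item[---] It reproduces the photometric law of flat $\Lambda$CDM exactly, at all red shifts, with $\Lambda=0$. The metric is analytic, the background radiation is isotropic for all comoving observers, and the matter in the observer's causal past is a causal fluid of non-negative pressure.

\item[---] It also reproduces radial rulers and number counts under the strong and dominant energy conditions. For a perfect fluid this requires negative pressure somewhere, by (\ref{turn}).

\item[---] It cannot also reproduce the red shift drift without dark energy. The sharp limits are (\ref{bound}) at finite red shift and Theorem~\ref{half} at small red shift. It does not give the drift attributed to the Pioneer Anomaly.
\end{itemize}

These results concern what the observations imply, and we do not propose the solutions as models of the actual Universe. The observer is at a centre of symmetry, the sources are accelerated according to (\ref{acc}), and the equation of state is constructed rather than derived from microphysics. We have not treated perturbations, and we claim no energy conditions outside $J$.

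\end{document}
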